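\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\begin{document}
\title{Transversally Homogeneous Foliations\\ and the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]%
{{\it Mathematics Subject Classification} 53 C 12, 57 R 30, 57 R 20.
\newline\indent{\it Key words and phrases}: Transversally affine and
homographic foliations, Euler class, Chern's conjecture.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. We determine the real algebraic homogeneous spaces
$X=G/H$ which are the transversal model of a foliation on a closed manifold of
nonzero Euler characteristic. The necessary and sufficient condition is that the
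product of the rotation weights of a maximal compact torus of $H$ should lie
outside the ideal generated by the $G$-invariant polynomials of positive degree.
For an affine geometry with linear group $A\subseteq GL(2q,\R)$, this means that
$A$ contains a conjugate of $SL(2,\R)^q$. Consequently, Chern's conjecture holds
for a closed affine manifold unless the semisimple part of the Zariski closure of
its linear holonomy is a product of standard special linear and symplectic
groups. For each remaining group, the foliated version of the conjecture is
false, even in the presence of a parallel transversal volume.}
\end{minipage}\end{center}

\noindent
Vaisman \cite{V} attached a twistor space to every foliation of even
codimension. He showed that the essential condition for this space to carry a
transversally holomorphic foliation is that the given foliation be
transversally homographic, i.e., modelled on real projective space. The simplest
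case is that of a transversally affine foliation. One would like to know which
closed manifolds carry such foliations, and the first invariant to examine is the
Euler characteristic $\chi$.

For the foliation by points, this is an old problem. Chern's conjecture asserts
that $\chi=0$ for closed affine manifolds. It was proved for surfaces by
Benz\'ecri \cite{Bz} (see also Milnor \cite{Mi}), for complete manifolds by
Kostant and Sullivan \cite{KS}, for free products of virtually solvable groups
by Hirsch and Thurston \cite{HT}, for local products of surfaces by Bucher and
Gelander \cite{BG}, and for manifolds with a parallel volume by Klingler
\cite{Kl}. Flatness of the tangent bundle alone does not suffice \cite{Sm}.

We solve the problem for foliations, with no restriction on the dimension of the
leaves, and for every real algebraic transversal geometry. Chern--Weil theory
gives a sufficient condition for the vanishing of $\chi$, and our main result
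(Theorem 1.1) is that this condition is also necessary.

In the affine case we make the answer explicit (Theorem 5.1). A nonzero Euler
characteristic is possible iff the codimension is $2q$ and the linear group
contains a conjugate of the block diagonal group $SL(2,\R)^q$. On the one hand,
this proves Chern's conjecture for all the Zariski closures of the linear
holonomy outside a short list. On the other hand, every group of the list gives
a foliated counterexample. In particular, the theorems of Benz\'ecri and Klingler
both fail for foliations, already on an $S^2$-bundle over a surface. We do not
settle Chern's conjecture itself, since the leaves of our affine examples have a
positive dimension.

The Chern--Weil half of Theorem 1.1 is an argument of a well known kind
\cite{KT,KO,BL,Mo}. The classical source of examples is the locally homogeneous
foliations \cite{KT}, and the example given in \cite{V} is of this type. We use
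these as cores. We find a reductive subgroup $S\subseteq G$ such that every
normal vector of a certain $S$-orbit in $X$ is unstable, in the sense of
invariant theory. This makes the boundary of a small tube around the core
transversal to the leaves, and the tube can be doubled. The closest precedent of
Theorem 5.1 is in \cite{BG}, where the group $SL(2,\R)^q$ is singled out among
the $2q$-dimensional representations of certain products of $q$ groups.

\section{Recall on transversally homogeneous foliations}
All manifolds and mappings are of class $C^\infty$, cohomology has real
coefficients, and a {\em closed} manifold is compact, connected and without
boundary. An {\em algebraic group} is the Lie group of real points of a linear
algebraic group over $\R$. It has finitely many components. We write $G^0$ for
the identity component of $G$, and $\fr g$ for its Lie algebra.

Let $G$ be an algebraic group and $H$ an algebraic subgroup. Put $X=G/H$, let
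$o$ be its base point, and assume $s=\dim X>0$. A {\em $(G,X)$-foliation} $\F$ of
a manifold $M$ is given by an open covering $\{U_i\}$, submersions
$f_i:U_i\to X$, and a cocycle of locally constant mappings
$g_{ij}:U_i\cap U_j\to G$ such that $f_i=g_{ij}f_j$ (cf.\ \cite{Bl}). We denote
by $p$ the dimension of the leaves, and by $N\F=TM/T\F$ the transversal bundle.
The foliation is {\em transversally homographic} if $X=\R P^s$ and
$G=PGL(s+1,\R)$. It is {\em transversally affine with linear holonomy in}
$A\subseteq GL(s,\R)$ if $X=\R^s$ and $G=A\ltimes\R^s$.

Let $T$ be a compact torus and $E$ a real $T$-module. If $T$ fixes a nonzero
vector of $E$, put $e(E)=0$. Otherwise, $E$ is a sum of planes on which $T$ acts
by rotations, with weights $\mu_1,\dots,\mu_k\in\fr t^*$, and we put
$$e(E)=\mu_1\cdots\mu_k\in\R[\fr t].\leqno{(1.1)}$$
This polynomial is defined up to sign, it is multiplicative for exact sequences,
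and $e(0)=1$. The Chern--Weil homomorphism of a principal $T$-bundle sends it to
the Euler class of the associated vector bundle, up to a nonzero factor on each
component of the base.

Now take for $T$ a maximal compact torus of $H$; it is unique up to conjugation.
We call
$$e_X:=e(\fr g/\fr h)\leqno{(1.2)}$$
the {\em Euler polynomial} of $X$. We denote by $J_G$ the ideal of $\R[\fr t]$
generated by the restrictions of the homogeneous, $Ad\,G^0$-invariant polynomials
of positive degree on $\fr g$. Our main result is

\begin{claim}{1.1 Theorem}
The following conditions are equivalent:

a) there exists a closed manifold $M$ with $\chi(M)\neq0$ which has a
$(G,X)$-foliation;

b) there exists a manifold with a transversally oriented $(G,X)$-foliation $\F$
such that the real Euler class of $N\F$ is not zero;

c) $e_X\notin J_G$.

\noindent If they hold, $M$ may be chosen to be a locally homogeneous space or a
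sphere bundle over such a space.
\end{claim}

\noindent{\bf Proof of a) $\Rightarrow$ b) $\Rightarrow$ c).} Assume a). After
passing to a finite covering, $T\F$ and $N\F$ are oriented. Then
$\chi(M)=\langle e(T\F)\,e(N\F),[M]\rangle$, and b) follows.

Assume b). The pullbacks of $G\to X$ by the $f_i$ are glued by the $g_{ij}$ into
a principal $H$-bundle $\mathcal P$ over $M$. We have
$N\F=\mathcal P\times_H(\fr g/\fr h)$, and the bundle $\mathcal P\times_HG$ is
flat, since its transition functions are the $g_{ij}$. Let $\mathcal P_K$ be a
reduction of $\mathcal P$ to a maximal compact subgroup $K\supseteq T$ of $H$,
and put $M'=\mathcal P_K/T$. The projection $M'\to M$ is a bundle of flag
manifolds $K^0/T$ followed by a finite covering. Hence, it is injective in
cohomology \cite{B1}.

Let $w:\R[\fr t]\to H^*(M')$ be the Chern--Weil homomorphism of the $T$-bundle
$\mathcal P_K\to M'$. By b), $w(e_X)\neq0$. The extension of this $T$-bundle to
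$G^0$ is an open subbundle of its extension to $G$, hence it is flat. Therefore
$w(J_G)=0$, which gives c). Q.e.d.

\medskip
The implication c) $\Rightarrow$ a) occupies Sections 2--4.

\section{A reductive subgroup with a compact Cartan subgroup}
In this section $G$ is any algebraic group, and $T$ is a maximal compact torus
of $G$ itself. By theorems of Mostow \cite{M1,M2}, $T$ is contained in a
reductive complement $L$ of the unipotent radical of $G$, and we may realize $L$
as an algebraic subgroup of $GL(m,\R)$ which is stable under
$\theta(g)={}^tg^{-1}$, with $T\subseteq O(m)$. Recall that a $\theta$-stable Lie
algebra of matrices is reductive.

The next proposition is a real form of the folding of Dynkin diagrams
\cite{St,Sp}. We include a proof.

\begin{claim}{2.1 Proposition}
There exist an element $t\in T$ and a subgroup $S$, $T\subseteq S\subseteq L$,
which is the identity component of an algebraic subgroup, such that:

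i) $\theta=Ad\,t$ on $\fr s$, $\fr s$ is reductive, and $\fr t$ is a Cartan
subalgebra of $\fr s$;

ii) every polynomial on $\fr t$ which is invariant under the Weyl group $W_S$ of
$(\fr s_\C,\fr t_\C)$ is the restriction of an $Ad\,G^0$-invariant polynomial on
$\fr g$.

\noindent In particular, the ideal $J_S$ generated by the homogeneous
$W_S$-invariants of positive degree is contained in $J_G$.
\end{claim}

\pf Since $\fr t$ is maximal abelian in $\fr l\cap\fr o(m)$, its centralizer in
$\fr l$ is a Cartan subalgebra $\fr c=\fr t\oplus\fr b$, where $\theta=-1$ on
$\fr b$ (\cite{Kn}, Proposition 6.60). No root of $(\fr l_\C,\fr c_\C)$ vanishes
on $\fr t$. The roots are real on $i\fr t\oplus\fr b$, and the Weyl group $W$ of
$(\fr l_\C,\fr c_\C)$ preserves this space. Choose a regular element
$x_0\in i\fr t$, and use it to define the positive roots. Since $\theta x_0=x_0$,
the involution $\theta$ permutes the simple roots.

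The restriction of a root $\alpha$ to $i\fr t$ may be identified with
$(\alpha+\theta\alpha)/2$. Hence, the distinct $\theta$-orbits of simple roots
have linearly independent restrictions. We may therefore choose $y\in i\fr t$
with the following values on the simple roots: $\alpha(y)=1$ if
$\theta\alpha=\alpha$ and $\theta$ acts by $-1$ on the root space of $\alpha$,
and $\alpha(y)=0$ otherwise. Put
$$t=\exp(\pi iy)\in T,\qquad S=\{g\in L\;/\;\theta(g)=tgt^{-1}\}^0.
\leqno{(2.1)}$$
Then $Ad\,t$ is an involution of $\fr l$ which commutes with $\theta$, and
$\fr s$ is the fixed algebra of the involution $\sigma=\theta\circ Ad\,t$. It is
$\theta$-stable, and the centralizer of $\fr t$ in $\fr s$ is
$\fr c\cap\fr s=\fr t$. This proves i).

Let $E_\alpha$ be a root vector of a simple root $\alpha$. If
$\theta\alpha=\alpha$, then $\sigma E_\alpha=E_\alpha$ by the choice of $y$. If
not, $\sigma E_\alpha$ lies in another root space. In both cases
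$E_\alpha+\sigma E_\alpha$ is a nonzero element of $\fr s_\C$, so the restriction
of $\alpha$ is a root of $\fr s_\C$. Consequently,
$$\begin{array}{c}
\mbox{the closed chamber of $W_S$ which contains $x_0$ lies in}\\
\mbox{the closed chamber of $W$ which contains $x_0$.}
\end{array}\leqno{(2.2)}$$

Let $\mathcal A\subseteq\C[\fr t]$ be the algebra of the restrictions of the
invariant polynomials of $\fr l_\C$, and put $\mathcal B=\C[\fr t]^{W_S}$.
Clearly, $\mathcal A\subseteq\mathcal B$. By Chevalley's theorems, the invariants
of $\fr l_\C$ restrict isomorphically onto
$\C[\fr c]^W=\C[f_1,\dots,f_n]$, where $n=\dim\fr c$ and the $f_j$ are
homogeneous. Since $\theta$ acts on this algebra, we may assume
$f_j\circ\theta=\pm f_j$. The differentials of the $f_j$ at the regular point
$x_0$ form a basis of $\fr c_\C^*$, which consists of eigenvectors of $\theta$
with the same signs. Thus, exactly $r=\dim\fr t$ of the generators, say
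$f_1,\dots,f_r$, have the sign $+$, and the others vanish on $\fr t$.

It follows that $f=(f_1,\dots,f_r):\fr t_\C\to\C^r$ has the fibers
$Wx\cap\fr t_\C$. In particular $f^{-1}(0)=\{0\}$, so $\C[\fr t]$ is finite over
$\mathcal A$, and $\mathcal A$ is a polynomial algebra on $r$ generators.

Take $x\in i\fr t$ in the open $W_S$-chamber of $x_0$. Every point of the fiber
of $f$ through $x$ belongs to $i\fr t$, and $W_S$ moves it, within this fiber,
into the closed $W_S$-chamber of $x_0$. By (2.2), the resulting point and $x$ are
$W$-conjugate points of one closed $W$-chamber, hence they are equal. So the
fiber is $W_Sx$. Such points $x$ are Zariski dense, and therefore $f$ has degree
$|W_S|$. This shows that $\mathcal A$ and $\mathcal B$ have the same field of
fractions. Since $\mathcal B$ is integral over the integrally closed algebra
$\mathcal A$, we get $\mathcal A=\mathcal B$. To obtain ii), take real parts, and
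compose with the Lie algebra projection $\fr g\to\fr l$. Q.e.d.

\section{The normal representation}
We return to $X=G/H$, and assume in this section that $e_X\notin J_G$. In
particular $e_X\neq0$, so $T$ has no nonzero fixed vector in $\fr g/\fr h$. Then
the centralizer of $T$ in $\fr g$ lies in $\fr h$, and every compact torus of $G$
which contains $T$ lies in $H$. Thus, $T$ is a maximal compact torus of $G$, and
Proposition 2.1 provides a subgroup $S$. Put
$$R=(S\cap H)^0,\qquad C=R\cap O(m),\qquad V=\fr g/(\fr s+\fr h).\leqno{(3.1)}$$
The $R$-module $V$ is the normal space at $o$ of the orbit $S\cdot o$, and we
have
$$e_X=\pm\,e(\fr s/\fr r)\,e(V).\leqno{(3.2)}$$
In particular, $\dim V$ is even.

Although $H$ need not be reductive, $\fr r$ is. Indeed, $t\in R$, so $\fr r$ is
$\theta$-stable by Proposition 2.1 i). Let $S_\C$, $R_\C$ be the connected
complex algebraic groups with Lie algebras $\fr s_\C$, $\fr r_\C$, and let $S_u$,
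$R_u$ be their intersections with $U(m)$. The latter are compact connected groups
with the maximal torus $T$, and $C\subseteq R_u$.

Complex conjugation preserves $R_u$. By averaging, we obtain a Hermitian product
$\langle\,,\rangle$ on $V_\C$ which is $R_u$-invariant and real on $V$.

\begin{claim}{3.1 Proposition}
The $R$-module $V$ has the following property:
$$\forall v\in V\setminus\{0\}\quad\exists\,Y\in\fr r\quad\mbox{such that}\quad
\langle Yv,v\rangle\neq0.\leqno{(3.3)}$$
\end{claim}

\pf Suppose that $v\neq0$ and $\langle Yv,v\rangle=0$ for all $Y\in\fr r$, hence
for all $Y\in\fr r_\C$. Then $v$ is a critical point of the norm on its
$R_\C$-orbit. By the theorem of Kempf and Ness \cite{KN}, an orbit of a complex
reductive group which contains such a point is closed. Since invariant
polynomials separate closed orbits, there is a homogeneous $R_\C$-invariant
polynomial $P$ of degree $k>0$ with $P(v)\neq0$. After replacing $P$ by its real
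or imaginary part, we may assume that $P$ is real on $V$.

Put $z=e^{\pi i/2k}v$. Then $P(z)=iP(v)$ is not real, and so the orbit $R_uz$
does not meet $V$. Because $T$ acts by real transformations, the mapping
$$R_u\to V,\qquad u\mapsto{\rm Im}\,(u^{-1}z),\leqno{(3.4)}$$
is a section of the vector bundle $R_u\times_TV$ over $R_u/T$. This section has
no zeros. Hence, the bundle has zero Euler class.

Now consider the fibration
$$R_u/T\longrightarrow S_u/T\stackrel{\pi}{\longrightarrow}X_u:=S_u/R_u.
\leqno{(3.5)}$$
By Borel's theorem \cite{B1}, the Chern--Weil homomorphism identifies
$H^*(S_u/T)$ with $\R[\fr t]/J_S$, and it maps $\R[\fr t]$ onto $H^*(R_u/T)$. So
the Leray--Hirsch theorem applies, and the kernel of the restriction to the fiber
is the ideal generated by $\pi^*H^{>0}(X_u)$. We have just seen that the class of
$e(V)$ belongs to this kernel.

The $T$-modules $\fr s/\fr r$ and $\fr s_u/\fr r_u$ have the same
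complexification. Hence, the class of $e(\fr s/\fr r)$ is proportional to
$\pi^*e(TX_u)$. This comes from a class of top degree on $X_u$, and therefore it
annihilates $\pi^*H^{>0}(X_u)$. By (3.2), $e_X\in J_S\subseteq J_G$, contrary to
our assumption. Q.e.d.

\section{Construction of the foliations}
The construction only uses property (3.3), and we state it independently of the
previous choices.

\begin{claim}{4.1 Proposition}
Let $S$ be a closed connected subgroup of $G$, $\Gamma\subset S$ a torsion free,
discrete, cocompact subgroup, and $C$ a compact subgroup of $S\cap H$. Put
$\fr r=\fr s\cap\fr h$, $V=\fr g/(\fr s+\fr h)$ and $B=\Gamma\backslash S/C$.
Assume that $V$ has a $C$-invariant scalar product which satisfies (3.3). If
$V=0$, then $B$ has a $(G,X)$-foliation. If $V\neq0$, then the unit sphere bundle
$M$ of
$$(\Gamma\backslash S)\times_C(V\oplus\R)\to B$$
has a $(G,X)$-foliation. In both cases $p=\dim\fr r-\dim C$.
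\end{claim}

\pf Choose a $C$-invariant complement $\fr m$ of $\fr r$ in $\fr s$, and identify
the $C$-module $V$ with a $C$-invariant complement of $\fr s+\fr h$ in $\fr g$.
Then $\fr g=\fr h\oplus\fr m\oplus V$. The mapping $\varphi(v)=\exp(v)\cdot o$ is
$C$-equivariant, and
$$\Psi(Z,v)=\exp(Z)\cdot\varphi(v)\qquad(Z\in\fr m,\ v\in V)\leqno{(4.1)}$$
parametrizes a neighborhood of $o$. Let $V_\epsilon$ be the closed ball of radius
$\epsilon$ in $V$. For small $\epsilon$,
$$D:S\times_CV_\epsilon\to X,\qquad D[g,v]=g\cdot\varphi(v),\leqno{(4.2)}$$
is an $S$-equivariant submersion. The group $\Gamma$ acts freely and properly on
the source. Thus, $D$ defines a $(G,X)$-foliation on the compact disc bundle
$Q=\Gamma\backslash(S\times_CV_\epsilon)$ over $B$. If $V=0$, we are done.

Assume $V\neq0$. We claim that the leaves are transversal to $\partial Q$ if
$\epsilon$ is small enough. For $Y\in\fr r$ and for small $v$ and $\tau$, write
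$$\exp(\tau Y)\cdot\varphi(v)=\Psi(Z(\tau),v(\tau)).\leqno{(4.3)}$$
The vector field defined by $Y$ on $X$ vanishes at $o$. Its linear part is the
isotropy action of $Y$ on $\fr g/\fr h$, which induces the given action on the
quotient $V$. Therefore $v'(0)=Yv+O(|v|^2)$. By (4.3), the curve
$$\tau\mapsto[\,\exp(-\tau Y)\exp Z(\tau),\,v(\tau)\,]$$
passes through $[1,v]$ and lies in a fiber of $D$. Along this curve,
$$\frac{d}{d\tau}\Big|_{\tau=0}|v(\tau)|^2=2\langle Yv,v\rangle+O(|v|^3).
\leqno{(4.4)}$$
Let $\{Y_a\}$ be a basis of $\fr r$. By (3.3) and the compactness of the unit
sphere, there is a constant $c>0$ such that
$\max_a|\langle Y_av,v\rangle|\geq c|v|^2$. Hence, for every small $v\neq0$, the
derivative (4.4) is nonzero for some $Y=Y_a$. This proves the claim at the points
$[1,v]$, and $S$-equivariance gives it everywhere.

Accordingly, $Q$ has a vector field which is tangent to the leaves and points
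inwards along $\partial Q$. Its flow gives a collar $\partial Q\times[0,1)$ in
which the defining submersions $f_i$ are locally independent of the second
coordinate. Use this collar to form the double of $Q$, which is the sphere bundle
$M$. Choose a smooth function $\lambda:(-1,1)\to[0,1)$ with
$\lambda(\tau)=|\tau|$ for $|\tau|\geq1/2$. Define $\rho:M\to Q$ by
$\rho(y,\tau)=(y,\lambda(\tau))$ on $\partial Q\times(-1,1)$, and by the identity
on the rest of each copy of $Q$. The $f_i$ are submersions on every slice
$\partial Q\times\{\tau\}$, so the $f_i\circ\rho$ are submersions. Together with
the cocycle $g_{ij}\circ\rho$, they define the required foliation. Finally,
$s=\dim\fr m+\dim V$ gives the value of $p$. Q.e.d.

\medskip
Doubling along a transversal boundary is a standard device. It is used, for
instance, to produce transversally holomorphic foliations in \cite{GGS}.

\medskip
\noindent{\bf End of the proof of Theorem 1.1.} Assume c), and take $S$, $C$ and
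$V$ as in Section 3. The linear reductive group $S$ has a compact center, because
$\fr t$ is a Cartan subalgebra. By Borel's theorem \cite{B2}, $S$ has a torsion
free cocompact lattice $\Gamma$. By Proposition 3.1, we may apply
Proposition 4.1.

Put $K=S\cap O(m)$. The manifold $B$ fibers over the locally symmetric space
$\Gamma\backslash S/K$, with the fiber $K/C$. All the three groups
$C\subseteq K\subseteq S_u$ have the maximal torus $T$. Hence, by the theorem of
Hopf and Samelson, $\chi(K/C)>0$ and $\chi(S_u/K)>0$. Hirzebruch's
proportionality principle \cite{Hz,KO} says that $\chi(\Gamma\backslash S/K)$ is
a nonzero multiple of $\chi(S_u/K)$. Thus $\chi(B)\neq0$, which settles the case
$V=0$. If $V\neq0$, then $\chi(M)=2\chi(B)\neq0$, because $\dim V$ is even.
Q.e.d.

\begin{claim}{4.2 Example}\upshape
Take $X=\R^2$, $S=SL(2,\R)$ and $C=SO(2)$. A point $x=gC$ of the hyperbolic plane
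$\mathbf H^2$ defines the norm $|u|_x=|g^{-1}u|$ on $\R^2$, and
$$Q=\Gamma\backslash\{(x,u)\in\mathbf H^2\times\R^2\;/\;|u|_x\leq1\}$$
is foliated by $u=const$. For $u\neq0$, the function $2\log|u|_x$ is a Busemann
function, and the corresponding leaf is a horodisc. The induced foliation of
$\partial Q=\Gamma\backslash SL(2,\R)$ is the horocycle flow. The double $M$ is
an $S^2$-bundle over a surface of genus $\gamma\geq2$, and
$$\chi(M)=4-4\gamma.$$
Two leaves are compact, and all the others are planes. The foliation is
transversally affine of codimension $2$, and its holonomy preserves both the area
and the origin. For a closed affine manifold, each of these three properties
would force $\chi=0$ \cite{Bz,Kl,FGH}.
\end{claim}

\section{The affine case}
We embed $SL(2,\R)^q$ in $GL(2q,\R)$ by diagonal blocks.

\begin{claim}{5.1 Theorem}
For an algebraic subgroup $A\subseteq GL(s,\R)$, $s>0$, the following conditions
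are equivalent:

a) some closed manifold with $\chi\neq0$ has a transversally affine foliation
with linear holonomy in $A$;

b) some flat oriented vector bundle of rank $s$ over a manifold, with holonomy in
$A$, has a nonzero real Euler class;

c) $s=2q$, and $A$ contains a conjugate of $SL(2,\R)^q$;

d) $\R^s$ is a direct sum of even-dimensional subspaces $V_i$ such that a Levi
subalgebra of $\fr a$ is $\bigoplus_i\fr l_i$, where each $\fr l_i$ is either
$\fr{sl}(V_i)$ or the Lie algebra $\fr{sp}(V_i)$ of a symplectic form on $V_i$.

\noindent If they hold, every even leaf dimension $p\geq s$ occurs in a), for a
foliation with a parallel transversal volume.
\end{claim}

\pf {\em a) $\Rightarrow$ b).} As in Theorem 1.1, take the transversal bundle on
a finite covering.

\smallskip
{\em b) $\Rightarrow$ c).} Put $G=A\ltimes\R^s$ and $X=\R^s$. The horizontal
foliation of the total space of the flat bundle satisfies condition b) of
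Theorem 1.1. Thus $e:=e_X=e(\R^s)\notin J_G$, and $s=2q$. Proposition 2.1,
applied to $A$, gives a subgroup $S\subseteq A$ with
$J_S\subseteq J_A\subseteq J_G$. Hence $e\notin J_S$.

Let $\pm\mu_1,\dots,\pm\mu_q$ be the weights of $\fr s_\C$ in $\C^s$, counted
with their multiplicities. They are nonzero, and $e$ is proportional to
$\mu_1\cdots\mu_q$. The group $W_S$ permutes the weights, so
$we=\varepsilon(w)e$ for a character $\varepsilon:W_S\to\{\pm1\}$. Let $\Delta$
be the product of the positive roots $\alpha$ of $\fr s_\C$ whose reflection
$s_\alpha$ satisfies $\varepsilon(s_\alpha)=-1$. Each of these roots divides $e$,
and hence $\Delta$ divides $e$. A simple reflection $s_\beta$ permutes the
positive roots other than $\beta$, and $\varepsilon$ is constant on conjugacy
classes. Therefore $s_\beta\Delta=\varepsilon(s_\beta)\Delta$. Thus, $e/\Delta$
is a homogeneous $W_S$-invariant polynomial, and $e\notin J_S$ forces it to be a
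constant:
$$\mu_1\cdots\mu_q=const.\cdot\Delta.\leqno{(5.1)}$$

By (5.1), the $\mu_j$ are pairwise non-proportional, and each is a positive
multiple of a root $\alpha_j$. The weight spaces of $\pm\mu_j$ are lines, which
span the complexification of a real plane $P_j$. Let
$\fr s_j\cong\fr{sl}(2,\C)$ be the subalgebra of $\fr s_\C$ defined by
$\alpha_j$. The only weights on the line $\R\alpha_j$ are $\pm\mu_j$. Hence,
$\fr s_j$ preserves both $P_j\otimes\C$ and $\bigoplus_{k\neq j}P_k\otimes\C$. It
acts nontrivially on the first space, which is therefore its standard module, and
$$\alpha_j=2\mu_j.\leqno{(5.2)}$$

For $k\neq j$, (5.2) shows that the Cartan integers $\alpha_k(\alpha_j^\vee)$ and
$\alpha_j(\alpha_k^\vee)$ are both even. Their product is at most $3$, because
the two roots are not proportional. So they vanish. Then the coroot
$\alpha_j^\vee$ acts by zero on $\bigoplus_{k\neq j}P_k\otimes\C$, and so does
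the whole of $\fr s_j$. In other words, $\fr s_j=\fr{sl}(P_j)\otimes\C$.
Intersecting with the real matrices, we get
$\bigoplus_j\fr{sl}(P_j)\subseteq\fr s\subseteq\fr a$, which is c).

\smallskip
{\em c) $\Rightarrow$ a).} Apply Proposition 4.1 to $S=SL(2,\R)^q$, $C=SO(2)^q$
and $V=(\R^2)^q$, with $\Gamma$ a product of $q$ surface groups. If the component
$v_j$ of $v$ is not zero, there is an element $Y$ of the $j$-th factor
$\fr{sl}(2,\R)$ with $Yv_j=v_j$. So (3.3) holds. We get a foliation with $p=2q$
and with unimodular holonomy, on an $S^{2q}$-bundle $M$ over a product of $q$
hyperbolic surfaces. Clearly, $\chi(M)\neq0$. For an even $p>2q$, pull the
foliation back to $M\times S^{p-2q}$.

\smallskip
{\em c) $\Leftrightarrow$ d).} It is clear that d) implies c). Conversely, let
$\fr l$ be a Levi subalgebra of $\fr a$ which contains
$\bigoplus_j\fr{sl}(P_j)$, where $\R^s=\bigoplus_jP_j$. The $P_j\otimes\C$ are
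irreducible and pairwise non-isomorphic modules of the latter algebra, so every
$\fr l$-submodule of $\C^s$ is a sum of some of them. Thus
$\R^s=\bigoplus_iV_i$, where each $V_i$ is a sum of planes $P_j$ and is an
absolutely irreducible $\fr l$-module. The image $\fr l_i$ of $\fr l$ in
$\fr{gl}(V_i)$ contains an endomorphism of rank one.

By a theorem of \'E.~Cartan (see \cite{GQS}), an irreducible, semisimple, complex
linear Lie algebra which contains an endomorphism of rank one is the special
linear algebra or a symplectic algebra. In the second case the invariant form is
unique up to a factor, so here it may be taken real. Hence, $\fr l_i$ is
$\fr{sl}(V_i)$ or $\fr{sp}(V_i)$, and it is simple. The kernels of the
homomorphisms $\fr l\to\fr l_i$ are maximal ideals with zero intersection. They
are distinct, since each $\fr{sl}(P_j)$ acts on only one of the $V_i$. Therefore
$\fr l=\bigoplus_i\fr l_i$. Q.e.d.

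\medskip
For Chern's conjecture, this gives

\begin{claim}{5.2 Corollary}
Let $M$ be a closed affine manifold of positive dimension or, more generally, a
closed manifold with a transversally affine foliation of positive codimension.
Let $A$ be the Zariski closure of the linear holonomy. Then $\chi(M)=0$ unless
$A$ satisfies condition d) of Theorem 5.1. In particular, $\chi(M)=0$ in each of
the following cases:

i) the linear holonomy preserves a nonconstant polynomial up to scalar factors;

ii) $\fr a$ contains no endomorphism of rank one, e.g., $\fr a$ is of finite
type;

iii) $-Id\notin A$.
\end{claim}

\pf The group $SL(2,\R)^q$ has an open orbit in $\R^{2q}$ and no nontrivial
characters, its Lie algebra contains endomorphisms of rank one, and the group
contains $-Id$. So each of i), ii), iii) excludes condition c). Q.e.d.

\medskip
Case iii) contains the theorem of \cite{KS}. Indeed, as observed there, the
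linear holonomy of a complete affine manifold satisfies $\det(g-Id)=0$. In
dimension $4$, the only Levi algebras left by Corollary 5.2 are
$\fr{sl}(4,\R)$, $\fr{sp}(4,\R)$ and the block diagonal
$\fr{sl}(2,\R)\oplus\fr{sl}(2,\R)$.

\section{Homographic foliations and their twistor spaces}
Affine space is the complement of a hyperplane in projective space. The same
method applies to the complement of any projective subspace.

\begin{claim}{6.1 Proposition}
Let $0\leq k\leq s$, let $X=\R P^s\setminus P(\R^k)$, and let $G$ be the
stabilizer of $X$ in $PGL(s+1,\R)$. There exists a closed manifold with
$\chi\neq0$ and with a $(G,X)$-foliation iff $s$ and $k$ are both even.
\end{claim}

\pf The torus $T$ preserves the $k$-dimensional subspace of $T_oX$ which is
tangent to the join of $o$ and $P(\R^k)$. If $k$ or $s-k$ is odd, $T$ has a
nonzero fixed vector in $T_oX$, and $e_X=0$. If both are even, let $o$ be the
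last coordinate point, and apply Proposition 4.1 to
$$S=SL(2,\R)^{k/2}\times SO(s+1-k),\qquad C=SO(2)^{k/2}\times SO(s-k).$$
Here $V=\R^k$ satisfies (3.3) as in Section 5, and $B$ may be taken to be the
product of $k/2$ hyperbolic surfaces and of $SO(s+1-k)/SO(s-k)$. Q.e.d.

\medskip
All these foliations are transversally homographic of even codimension, so the
construction of \cite{V} lifts them to transversally holomorphic foliations of
their twistor spaces. The transversal model of such a lift is the space
$\mathcal Z$ of the complex structures of the tangent spaces of $\R P^{2q}$. It
is a homogeneous space of $G=SL(2q+1,\R)$, of dimension $2q(q+1)$. In contrast
with projective space itself, we have

\begin{claim}{6.2 Proposition}
The real top Chern class of the transversal bundle of every
$(G,\mathcal Z)$-foliation is zero. A closed manifold with such a foliation has
$\chi=0$.
\end{claim}

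\pf Here $T=SO(2)^q$. Let $x_1,\dots,x_q$ be the coordinates of $\fr t$. The
coefficients of the characteristic polynomial show that $J_G$ contains the
elementary symmetric functions of the $x_j^2$. The quotient of $\R[\fr t]$ by
these functions is $H^*(SO(2q+1)/T)$, which vanishes in polynomial degrees
greater than $q^2$. Since $e_{\mathcal Z}$ is homogeneous of degree $q^2+q$, it
belongs to $J_G$, and Theorem 1.1 applies. Q.e.d.

\medskip
Theorem 1.1 does not determine the least possible dimension of the leaves. In the
affine case of codimension $2$, Benz\'ecri's theorem and Theorem 5.1 show that
$\chi\neq0$ occurs exactly for the even values $p\geq2$. For even $s\geq4$, the
even values $p<s$ remain undecided, and the value $p=0$ is Chern's conjecture.
Theorem 5.1 shows that, for the groups which remain, a proof of the conjecture
cannot rest only on the transversal geometry.

\end{document}
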